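# Touching Polygons in 3D: A Short Proof on a Polynomial Grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans, Rzążewski, Saeedi, Shin, and Wolff proved that every graph can be represented by convex polygons in 3D that touch at their corners. Their proof lifts an incrementally built line arrangement and needs coordinates of super-polynomial size. We give a shorter proof, in which the polygons of vertices $i$ and $j$ touch at the point $(i+j,\ i^2+4ij+j^2,\ ij(i+j))$. The verification consists of two polynomial identities. The polygons are strictly convex, and their corners lie on an integer grid of volume $O(n^6)$. This answers a question of Evans et al.

## 1 Introduction

In a contact representation, the vertices of a graph become geometric objects, and the edges become the places where these objects touch. We use the model of Evans et al. [5], whose objects are flat polygons in space. A *contact representation of a graph in 3D* assigns a polygon to each vertex so that

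- the polygons of adjacent vertices meet in exactly one point, which is a corner of both,
- the polygons of non-adjacent vertices are disjoint, and
- this gives a bijection between the edges of the graph and the corner points.

Our polygons are closed. Evans et al. use open polygons and tolerate some additional touching along their sides, so a representation in our sense is also one in theirs. A vertex of degree $d$ receives $d$ corners, and hence a polygon of positive area requires $d\ge 3$.

Evans et al. [5, Theorem 2.3 and Corollary 2.4] showed that complete graphs, and then all graphs of minimum degree at least 3, have such representations with convex polygons. They first construct $n$ lines, rotating each new line into place so that the gaps between crossings shrink geometrically along every line. They then lift the crossings, establish convexity by examining the angles of each polygon, and perturb the heights to remove degeneracies. They asked whether a grid of polynomial size suffices [5, Open Problem 2.5]. We know of no other proof of their theorem and of no earlier answer to this question. Later work by Arseneva et al. [1] and Schulz [7] mainly concerns polygons that share entire sides. In that model, convex polygons cannot represent $K_5$.

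Our proof draws on the older study of pairwise touching convex *solids*, which goes back to Tietze [8]. Dewdney and Vranch [3] obtained such solids as Voronoi cells of points on the moment curve. Erickson and Kim [4] did the same for a helix, using spheres that are tangent to it at two points. Evans et al. suggested that this last construction might lead to another representation of $K_n$ by polygons. Our main tool, the polynomial $(t-i)^2(t-j)^2$, is also classical. It is the standard certificate that any two vertices of a four-dimensional cyclic polytope span an edge; see Carathéodory [2] and Gale [6]. What we add is that its coefficients, read as coordinates, are the contact points of *flat* polygons. The proof does not rely on any of the cited results.

**Our contribution.** We reprove the theorem of Evans et al. with one explicit formula; see Section 2. The argument needs no induction, case distinction, or perturbation. It also gives integer coordinates with $O(\log n)$ bits. Table 1 compares the two constructions. As in [5], a grid of size $a\times b\times c$ has $a$, $b$, and $c$ grid lines in the three directions, and its volume is $abc$.

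*Table 1: Representations of graphs with $n$ vertices and $m$ edges.*

| | Evans et al. [5] | This paper |
|---|---|---|
| Volume | super-polynomial | at most $24n^6$ |
| Arithmetic operations | $O(n^2)$ | $O(n+m)$ |
| Strict convexity | after perturbation | automatic |

## 2 General Graphs

For integers $i$ and $j$, let
$$p_{i,j}=p_{j,i}=\bigl(i+j,\ \ i^2+4ij+j^2,\ \ ij(i+j)\bigr).$$
If we fix one index, the resulting points lie on a parabola. Any two of these parabolas touch a common plane from opposite sides. The following lemma makes this precise.

**Lemma 2.1.** *The points $p_{i,j}$ satisfy the following.*

*(A1) For every $i$, there is an injective affine map $\mathbb R^2\to\mathbb R^3$ that sends $(k,k^2)$ to $p_{i,k}$ for all $k$.*

*(A2) For all $i\ne j$, there is an affine function $g\colon\mathbb R^3\to\mathbb R$ such that, for all $k$,*
$$g(p_{i,k})=(j-i)^2(j-k)^2\qquad\text{and}\qquad g(p_{j,k})=-(i-j)^2(i-k)^2 .$$

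*Proof.* Collecting the powers of $k$ gives
$$p_{i,k}=(i,\,i^2,\,0)+k\,(1,\,4i,\,i^2)+k^2\,(0,\,1,\,i).$$
The last two vectors are linearly independent, which proves (A1).

For a number $t$, consider the affine function $h_t(x,y,z)=t^4-2t^3x+t^2y-2tz$. Expanding the square of $t^2-(i+k)t+ik$ shows that
$$h_t(p_{i,k})=(t-i)^2(t-k)^2-i^2k^2 .$$
This identity, applied to $p_{i,k}$ and to $p_{j,k}$, shows that $g=h_j-h_i$ satisfies (A2). ∎

**Theorem 2.2.** *Let $n\ge3$. Then $K_n$ has a contact representation in 3D by strictly convex polygons with $n-1$ corners each. The corners lie on a grid of size $2n\times6n^2\times2n^3$, and the representation can be computed in $O(n^2)$ time.*

In particular, the polygons have positive area for $n\ge4$. For $n=3$, here as in [5], there are only two corners per polygon, and the polygons are segments of positive length.

*Proof.* Represent vertex $i\in\{1,\dots,n\}$ by
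$$P_i=\operatorname{conv}\{p_{i,k} : 1\le k\le n,\ k\ne i\}.$$
The points $(k,k^2)$ lie on a parabola, so they are in strictly convex position. By (A1), $P_i$ is therefore a planar, strictly convex polygon. Its corners are exactly the $n-1$ points $p_{i,k}$, in order of increasing $k$.

Let $i\ne j$. The point $p_{i,j}$ is a corner of both $P_i$ and $P_j$. To see that they share no other point, take $g$ from (A2) and let $q\in P_i\cap P_j$. Since $g\le0$ at all corners of $P_j$, we have $g(q)\le0$. Writing $q=\sum_k\lambda_k\,p_{i,k}$ as a convex combination of the corners of $P_i$, we get
$$0\ \ge\ g(q)\ =\ (j-i)^2\sum_k\lambda_k\,(j-k)^2 .$$
Hence $\lambda_k=0$ for all $k\ne j$, that is, $q=p_{i,j}$.

Distinct edges receive distinct points, because $p_{i,j}=(x,y,z)$ determines $i+j=x$ and $ij=(y-x^2)/2$, and thus the pair $\{i,j\}$. Finally, the coordinates of $p_{i,j}$ are positive integers bounded by $2n$, $6n^2$, and $2n^3$, respectively, and each takes constant time to compute. ∎

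**Corollary 2.3.** *Let $G$ be a graph with $n$ vertices, $m$ edges, and minimum degree at least 3. Then $G$ has a contact representation in 3D by strictly convex polygons of positive area on a grid of size $2n\times6n^2\times2n^3$. It can be computed in $O(n+m)$ time.*

*Proof.* Number the vertices $1,\dots,n$, and let $Q_i\subseteq P_i$ be the convex hull of the points $p_{i,k}$ for which $k$ is a neighbor of $i$. These are at least three corners of $P_i$, so $Q_i$ has positive area and has exactly these corners. For $i\neq j$, we have $Q_i\cap Q_j\subseteq P_i\cap P_j=\{p_{i,j}\}$. As $p_{i,j}$ is a corner of $P_i$ and of $P_j$, it lies in $Q_i\cap Q_j$ if and only if $i$ and $j$ are adjacent.

To list the corners of all polygons in boundary order, go through $k=1,\dots,n$ and append $p_{i,k}$ to the list of each neighbor $i$ of $k$. This takes $O(n+m)$ time. ∎

The degree condition only serves to give each polygon three corners. Vertices of degree 2 or 1 are represented in the same way by segments or points. Alternatively, if unshared corners are allowed, then every graph can be represented by polygons of positive area. Add three new vertices that are adjacent to each other and to all old vertices, apply Corollary 2.3, and discard the three new polygons.

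We can now explain the relation to the Voronoi constructions in [3, 4]. Think of $h_t(q)$ as a distance from the point $q$ to a site $t$. With sites $1,\dots,n$, the cell of site $i$ is a three-dimensional convex polyhedron. If instead *every real number* is a site, then each point $q$ in the cell of $i$ satisfies $\frac{d}{dt}h_t(q)=0$ at $t=i$, which is the equation of a plane. So the cells become flat. Any two of them still touch, since $(t-i)^2(t-j)^2$ attains its minimum at both $i$ and $j$. The polygon $P_i$ is inscribed in the flat cell of $i$.

## 3 Conclusion and Open Problems

Volume $O(n^6)$ suffices for all graphs, but we do not know whether this bound is tight. For bipartite graphs, Evans et al. [5, Theorem 2.6] achieve volume $O(n^4)$.

**Open Problem 3.1.** *What is the smallest volume of a grid on which $K_n$ has a contact representation by strictly convex polygons? Is it $O(n^4)$?*

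## References

[1] E. Arseneva, L. Kleist, B. Klemz, M. Löffler, A. Schulz, B. Vogtenhuber, and A. Wolff. Adjacency graphs of polyhedral surfaces. In *Proc. 37th Int. Symp. Computational Geometry (SoCG 2021)*. arXiv:2103.09803.

[2] C. Carathéodory. Über den Variabilitätsbereich der Fourier'schen Konstanten von positiven harmonischen Funktionen. *Rend. Circ. Mat. Palermo*, 32:193–217, 1911.

[3] A. K. Dewdney and J. K. Vranch. A convex partition of $R^3$ with applications to Crum's problem and Knuth's post-office problem. *Utilitas Math.*, 12:193–199, 1977.

[4] J. Erickson and S. Kim. Arbitrarily large neighborly families of congruent symmetric convex 3-polytopes. In *Discrete Geometry: In Honor of W. Kuperberg's 60th Birthday*. Marcel Dekker, 2003. Preliminary version by J. Erickson: arXiv:math/0106095.

[5] W. Evans, P. Rzążewski, N. Saeedi, C.-S. Shin, and A. Wolff. Representing graphs and hypergraphs by touching polygons in 3D. In *Proc. 27th Int. Symp. Graph Drawing and Network Visualization (GD 2019)*. Statement numbers refer to the full version, arXiv:1908.08273.

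[6] D. Gale. Neighborly and cyclic polytopes. In *Convexity*, Proc. Sympos. Pure Math. VII, pages 225–232. Amer. Math. Soc., 1963.

[7] A. Schulz. Side-contact representations with convex polygons in 3D: New results for complete bipartite graphs. In *Proc. 31st Int. Symp. Graph Drawing and Network Visualization (GD 2023)*. arXiv:2308.00380.

[8] H. Tietze. Über das Problem der Nachbargebiete im Raum. *Monatsh. Math. Phys.*, 16:211–216, 1905.
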